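# Cyclic Block Coordinate Descent With Variance Reduction: Sharp Dependence on the Number of Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the complexity of cyclic block coordinate methods for composite nonconvex problems depends on the number of blocks $m$. For the variance-reduced method of Cai, Song, Wright and Diakonikolas, we reduce the worst-case overhead over full-gradient methods from $\sqrt m$ to $\ln m$, with no additional assumption. We prove that on finite sums no constant choice of step size, refresh probability and minibatch size does better. In the deterministic case we also find the leading constant, $\frac2\pi\ln m$. The main tool is a triangular truncation inequality for nonlinear Lipschitz maps. We then analyze the variant that shares one minibatch among all blocks, which those authors left open. With individually smooth components, its overhead is $\Theta(m^{1/4}\sqrt{\ln m})$ for large sums. Under mean-square smoothness alone, it provably loses the $\sqrt n$ rate. Finally, we give a modified estimator that shares the minibatch and has only an additive logarithmic overhead.

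## 1 Introduction

We study problems of the form
$$\min_{x\in\mathbb R^d}F(x)=f(x)+r(x),\qquad f=\mathbb E_if_i,\qquad r(x)=\sum_{j=1}^m r^j(x^j),$$
where $x=(x^1,\dots,x^m)$ is split into $m$ blocks, the $f_i$ are differentiable and possibly nonconvex, and the $r^j$ are proper, closed and convex. The index $i$ is uniform on $[n]$. We write $n=\infty$ when it has an arbitrary distribution. Given $x_0$ with $\Delta:=F(x_0)-\inf F<\infty$, we seek a point $\hat x$ with $\mathbb E\,s(\hat x)\le\epsilon^2$, where
$$s(x):=\operatorname{dist}^2(0,\partial F(x)).$$

### 1.1 Motivation and Related Works

A cyclic method evaluates its $m$ partial gradients at $m$ different points. The usual analysis compares each of them with the true gradient separately, and so loses a power of $m$ (Beck and Tetruashvili, 2013). For quadratics, matrix triangular truncation reduces the loss to logarithms (Oswald, 1994; Sun and Hong, 2015; Li et al., 2018). That argument needs a constant Hessian.

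The closest work to ours is Cai et al. (2023). They analyze proximal cyclic block coordinate descent (P-CCD) and a variance-reduced version (VR-CCD) built on the PAGE estimator of Li et al. (2021). Their bounds involve constants $\hat L,\tilde L$ derived from a Mahalanobis condition of Song and Diakonikolas (2023), and these constants can be of order $m$. For an $L$-smooth finite sum, their main theorem gives cost $O(n+\sqrt{nm}\,L\Delta/\epsilon^2)$, against $O(n+\sqrt n\,L\Delta/\epsilon^2)$ for PAGE.

VR-CCD also draws a new minibatch for every block. Their main experiments use instead a variant, VRO-CCD, with one minibatch per cycle. They suggest that the resampling is needed only for their proof, and leave the analysis of VRO-CCD open.

### 1.2 Contributions

One unit of cost is the evaluation of the $m$ partial gradients of one component, possibly at different points. It corresponds to $O(d)$ arithmetic operations in the accounting of Cai et al. The table gives the coefficient of $L\Delta/\epsilon^2$ at the best tuning, for finite sums, $m\ge8$ and $\epsilon\to0$.

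| Method | Smoothness | Cai et al. | Our upper bound | Our lower bound |
|---|---|---|---|---|
| P-CCD (cycles) | of $f$ | $O(\sqrt m)$ | $\frac2\pi\ln m+10$ | $\frac2\pi\ln m-4$ |
| VR-CCD | mean-square | $O(\sqrt{nm})$ | $O(\sqrt n\ln m)$ | same order |
| VRO-CCD, $n\ge\sqrt m\ln m$ | individual | open | $O(\sqrt n\,m^{1/4}\sqrt{\ln m})$ | same order |
| VRO-CCD, $m$ fixed | mean-square | open | $O(n^{3/4})$ | $\Omega(n^{2/3})$ |
| VRA-CCD (new) | individual | – | $O(\sqrt n+\ln m)$ | – |

**P-CCD.** We show that triangular truncation costs the same for Lipschitz maps as for matrices, up to an additive constant (Lemma 1). The first row follows from this and an explicit example.

**Variance-reduced P-CCD.** Theorem 2 treats the three stochastic methods together, for finite and infinite sums, with linear convergence under a Polyak–Łojasiewicz (PŁ) condition. Up to an absolute constant, its complexity bound for VR-CCD is never larger than that of Cai et al.

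**Lower bounds.** Theorem 3 shows that the logarithm for VR-CCD, and the larger price of sharing a minibatch, are properties of the algorithms themselves.

### 1.3 Further Related Work

**Block coordinate descent.** The constant $1/\pi$ for matrix triangular truncation is due to Angelos et al. (1992). Lemma 1 is related to the Rademacher–Menshov inequality, and its proof uses the classical fact that contractions decrease the $H^{1/2}$ energy of a curve. Wei et al. (2026) use a local version of our constant $\Gamma$ to choose step sizes, and bound it by Mahalanobis constants.

The polynomial lower bounds of Sun and Ye (2021) and Kamri et al. (2025) concern steps tuned to block Lipschitz constants. These can be much smaller than $L$, so there is no conflict with our results. The extension step in Appendix B is in the spirit of Drori and Shamir (2020).

**Variance reduction.** Peng et al. (2026) show that the PAGE rate is optimal among incremental full-gradient methods, even under individual smoothness. Our bias bound for VRO-CCD is a replace-one stability argument (Bousquet and Elisseeff, 2002). Stability is also used to control a biased recursive estimator, for minibatch proximal-point steps, in arXiv:2612.46078. The correction in VRA-CCD is a control variate of SVRG type (Johnson and Zhang, 2013).

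## 2 Preliminaries

Norms are Euclidean. The diagonal preconditioner $\Lambda$ of Cai et al. is covered by the change of variables $x\mapsto\Lambda^{1/2}x$. We write $\nabla^j$ for the $j$th block of the gradient, and a subscript $B$ for an average over $i\in B$. The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide absolute constants. Set
$$[x,y]_j=(y^1,\dots,y^{j-1},x^j,\dots,x^m),\qquad S_i(x,y)=\big(\nabla^jf_i([x,y]_j)\big)_{j=1}^m,\qquad S=\mathbb E_iS_i .$$
Thus $S(x,y)$ collects the partial gradients seen during a cycle from $x$ to $y$.

**Assumption 1** (mean-square smoothness). $\mathbb E_i\|\nabla f_i(x)-\nabla f_i(y)\|^2\le L^2\|x-y\|^2$ for all $x,y$.

**Assumption 2.** $\mathbb E_i\|\nabla f_i(x)-\nabla f(x)\|^2\le\sigma^2$ for all $x$, where $\sigma>0$.

**Assumption 3** (individual smoothness, used only where stated). Every $\nabla f_i$ is $L$-Lipschitz.

Minibatches are drawn without replacement, or i.i.d. if $n=\infty$. Averaging $b$ samples multiplies the variance by $\nu=\frac{n-b}{b(n-1)}\le\frac1b$, read as $1/b$ if $n=\infty$. When $b=n$, Assumption 2 is unnecessary and we set $\nu=\nu\sigma^2=0$.

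Cai et al. assume that there are matrices $Q^j\succeq0$ with
$$\mathbb E_i\|\nabla^jf_i(x)-\nabla^jf_i(y)\|^2\le (x-y)^\top Q^j(x-y),\tag{1}$$
which implies Assumption 1. They put $\hat L=\|\sum_j\hat Q^j\|$ and $\tilde L=\|\sum_j\tilde Q^j\|$. Here $\hat Q^j$ keeps only the rows and columns of $Q^j$ in blocks $\ge j$, and $\tilde Q^j$ keeps only those in blocks $<j$.

These constants can be large. The function $\cos\|x\|$ on $\mathbb R^m$ is 1-smooth and has Hessian $aa^\top$ at $\pi a$ for every unit vector $a$. Hence $y^\top Q^jy\ge\max_a a_j^2\langle a,y\rangle^2\ge\|y\|^2/4$, and $\hat L\ge m/4$ for every admissible choice of the $Q^j$.

The following inequality, proved in Appendix A, avoids this loss. Throughout,
$$\kappa:=3+\tfrac1\pi\ln m .$$

**Lemma 1** (nonlinear triangular truncation). *Let $G=(G^1,\dots,G^m)$ be an $L$-Lipschitz map from $\mathbb R^d$ to an orthogonal sum of $m$ Hilbert spaces. For all $x,y$ and $z\in\{x,y\}$,*
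$$\sum_{j=1}^m\|G^j([x,y]_j)-G^j(z)\|^2\le\kappa^2L^2\|x-y\|^2 .$$

We state our bounds in terms of any positive constants $\Gamma$ and $M$ satisfying
$$\mathbb E_i\|S_i(x,y)-\nabla f_i(z)\|^2\le\Gamma^2\|x-y\|^2\quad\text{for all }x,y\text{ and }z\in\{x,y\},\tag{2}$$
$$\|S_i(x,y)-S_i(x,y')\|\le M\|y-y'\|\quad\text{for all }i,x,y,y'.\tag{3}$$
The constant $M$ is needed only for VRO-CCD.

**Lemma 2.** *One may take $\Gamma=\kappa L$, and under (1) also $\Gamma^2=\max\{\hat L,\tilde L\}$. One may take $M=\sqrt mL$ under Assumption 3, $M=\sqrt{mn}L$ if $n<\infty$, and $M^2=\hat L+\tilde L$ if (1) holds for every $i$ without the expectation.*

*Proof.* For the first claim, apply Lemma 1 to $x\mapsto(i\mapsto\nabla f_i(x))$, with values in $L^2$. The claims under (1) follow by summing over $j$, since $[x,y]_j-x$ and $[x,y]_j-[x,y']_j$ are supported on blocks $<j$, and $y-[x,y]_j$ on blocks $\ge j$. The other two follow by bounding each block separately. For finite $n$, Assumption 1 makes each $\nabla f_i$ $\sqrt nL$-Lipschitz. ∎

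## 3 P-CCD

In cycle $k$, all our methods compute
$$x_k^j=\operatorname{prox}_{\eta r^j}(x_{k-1}^j-\eta g_k^j),\qquad j=1,\dots,m.$$
Here $g_k^j$ estimates $\nabla^jf$ at the *query point* $x_{k,j}:=[x_{k-1},x_k]_j$, which is known before block $j$ is updated. P-CCD uses the exact value. Write
$$d_k=x_k-x_{k-1},\quad e_k=g_k-S(x_{k-1},x_k),\quad v_k=\|d_k\|^2,\quad u_k=\|e_k\|^2,\quad s_k=s(x_k).$$

**Lemma 3.** *With $L'=\min\{L,\Gamma\}$,*
$$F(x_k)\le F(x_{k-1})-\Big(\frac1\eta-\frac{L'}2\Big)v_k-\langle e_k,d_k\rangle,\qquad \sqrt{s_k}\le\Big(\frac1\eta+\Gamma\Big)\|d_k\|+\|e_k\|.$$

*Proof.* Apply (2) with $z=y$ to points that differ only in block $j$. Together with Assumption 1, this shows that $\nabla^jf$ is $L'$-Lipschitz in that block. Summing the blockwise Taylor bounds gives
$$|f(x_k)-f(x_{k-1})-\langle S(x_{k-1},x_k),d_k\rangle|\le L'v_k/2.\tag{4}$$
Also $-g_k-d_k/\eta\in\partial r(x_k)$. The subgradient inequality and (4) give the first claim. The second follows from $\nabla f(x_k)-g_k-d_k/\eta\in\partial F(x_k)$ and (2). ∎

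**Theorem 1.** *Let $0<\eta<2/L$, $K\ge1$ and $\lambda=\max\{0,\frac1\pi\ln m-2\}$.*

*(a) If $f$ is $L$-smooth, P-CCD satisfies*
$$\min_{k\in[K]}s_k\le\frac{\eta^{-2}+2L/\eta+\kappa^2L^2}{1/\eta-L/2}\cdot\frac\Delta K .$$

*(b) For every $\Delta>0$ there is an $L$-smooth instance with $r=0$ on which*
$$\min_{k\in[K]}s_k\ge\Delta\Big(\frac K{1/\eta+\eta\lambda^2L^2}+\frac2L\Big)^{-1}.$$

*Proof of (a).* Let $\xi=\nabla f(x_k)-S(x_{k-1},x_k)$. Lemma 1 gives $\|\xi\|\le\kappa L\|d_k\|$. Comparing (4) with the Taylor bound at $x_k$ gives $|\langle\xi,d_k\rangle|\le Lv_k$. Thus
$$s_k\le\|\xi-d_k/\eta\|^2\le(\eta^{-2}+2L/\eta+\kappa^2L^2)v_k.$$
By Lemma 3, $(1/\eta-L/2)\sum_kv_k\le\Delta$. ∎

Part (b) is proved in Appendix B. For $\eta\ge2/L$, the function $\frac L2\|x\|^2$ has $s_k\ge2L\Delta$ for all $k$.

At $\eta=1/L$, part (a) gives $2(\kappa^2+3)L\Delta/K$, compared with $4(m+1)L\Delta/K$ from Theorem 1 of Cai et al. At $\eta=1/(\kappa L)$ it gives at most $(2\kappa+4)L\Delta/K$. By part (b), every constant step size needs at least $2\lambda(L\Delta/\epsilon^2-2)$ cycles in the worst case.

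## 4 Variance Reduced P-CCD

Fix $p\in(0,1]$ and batch sizes $b,b'$. A *draw* tosses a coin and then samples a minibatch $B$. With probability $p$ it is a *refresh* and $|B|=b$. Otherwise $|B|=b'$.

Each method starts with $x_{-1}=x_0$ and $g_0=\nabla f_B(x_0)$, where $|B|=b$. It returns $\hat x_K$, chosen uniformly from $x_1,\dots,x_K$.

- **VR-CCD** makes a new draw for every block and sets
$$g_k^j=\begin{cases}\nabla^jf_B(x_{k,j})&\text{on a refresh},\\ g_{k-1}^j+\nabla^jf_B(x_{k,j})-\nabla^jf_B(x_{k-1,j})&\text{otherwise.}\end{cases}$$
- **VRO-CCD** uses the same formula with one draw per cycle.
- **VRA-CCD** ("anchored") makes one draw per cycle and runs the recursion on the cycle endpoints. Starting from $a_0=g_0$, it sets $a_k=\nabla f_B(x_{k-1})$ on a refresh and $a_k=a_{k-1}+\nabla f_B(x_{k-1})-\nabla f_B(x_{k-2})$ otherwise. It then uses
$$g_k^j=a_k^j+\nabla^jf_B(x_{k,j})-\nabla^jf_B(x_{k-1}).$$
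For this method we redefine $e_k=a_k-\nabla f(x_{k-1})$.

All three reduce to P-CCD when the $f_i$ coincide. Up to a factor of three, their expected cost is
$$\mathcal C=b+K\big(pb+(1-p)b'\big).$$
For the last two methods, $\mathcal C$ is also the expected number of samples drawn. With $\theta=\min\{1,pb'\}$, the step sizes must satisfy
$$\eta\le\begin{cases}\dfrac{\sqrt\theta}{50\,\Gamma}&\text{for VR-CCD},\\[2mm] \min\Big\{\dfrac1{4M},\dfrac{\sqrt\theta}{50\sqrt{\Gamma\max\{\Gamma,M\}}}\Big\}&\text{for VRO-CCD},\\[2mm] \min\Big\{\dfrac1{150\kappa L},\dfrac{\sqrt\theta}{50L}\Big\}&\text{for VRA-CCD, under Assumption 3.}\end{cases}\tag{5}$$

Let $U_k=\mathbb Eu_k$ and $V_k=\mathbb Ev_k$. The next lemma is proved in Appendix C. The main case is VRO-CCD, whose query points depend on the minibatch, so that its increments are biased.

**Lemma 4.** *Under Assumptions 1–2 and (5), each of the three methods satisfies*
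$$F(x_k)\le F(x_{k-1})-\frac{0.49}\eta v_k+\frac\eta2u_k,\qquad s_k\le\frac{2.1}{\eta^2}v_k+2u_k,\tag{6}$$
$$U_k\le\Big(1-\frac p2\Big)U_{k-1}+\frac p{12}(U_k+U_{k-1})+\frac p{48\eta^2}(V_k+V_{k-1})+8p\nu\sigma^2.\tag{7}$$

**Theorem 2.** *Under Assumptions 1–2 and (5), each of the three methods satisfies*
$$\mathbb E\,s(\hat x_K)\le\frac{8\Delta}{\eta K}+\Big(\frac{24}{pK}+192\Big)\nu\sigma^2 .$$
*If the PŁ condition $s(x)\ge2\mu(F(x)-\inf F)$ also holds, then with $\rho=\min\{\eta\mu/4,\,p/12\}$,*
$$\mathbb E[F(x_K)-\inf F]\le(1+\rho)^{-K}\Big(\Delta+\frac{3\eta\nu\sigma^2}p\Big)+\frac{24\eta\nu\sigma^2}\rho .$$

*Proof.* Let $\alpha=3/p-5/4$ and define the potential
$$\Phi_k=\mathbb E[F(x_k)-\inf F]+\eta\alpha U_k+\frac{V_k}{16\eta}.$$
Adding $3\eta/p$ times (7) to the expectation of the first inequality in (6) gives
$$\Phi_k+\frac\eta2U_k+\frac{0.365}\eta V_k\le\Phi_{k-1}+24\eta\nu\sigma^2.$$
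By the second inequality in (6),
$$\Phi_k+\frac\eta8\mathbb Es_k+\frac\eta4U_k+\frac{V_k}{10\eta}\le\Phi_{k-1}+24\eta\nu\sigma^2 .$$
Since $\Phi_0\le\Delta+3\eta\nu\sigma^2/p$, summing over $k$ proves the first claim. Under the PŁ condition the left side is at least $(1+\rho)\Phi_k$, which proves the second. ∎

**Corollary 1** (finite and infinite sums). *Take $b=\min\{n,\lceil432\sigma^2/\epsilon^2\rceil\}$, any integer $1\le b'\le\sqrt b$, $p=b'/b$, the largest $\eta$ allowed by (5), and $K=\lceil16\Delta/(\eta\epsilon^2)+1/p\rceil$. Then $\mathbb E\,s(\hat x_K)\le\epsilon^2$ and $\mathcal C=O(b+D\Delta/\epsilon^2)$, where*
$$D=\begin{cases}\sqrt b\,\Gamma&\text{for VR-CCD},\\ b'M+\sqrt{b\,\Gamma(\Gamma+M)}&\text{for VRO-CCD},\\ (\sqrt b+b'\kappa)L&\text{for VRA-CCD}.\end{cases}$$
*With $b=n<\infty$ and the PŁ condition, an expected gap $\epsilon\le\Delta/2$ is reached at cost $O((n+D/\mu)\ln(\Delta/\epsilon))$.*

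*Proof.* We have $\theta=b'^2/b$, $216\nu\sigma^2\le\epsilon^2/2$, $\mathcal C\le b+2b'K$ and $b'/\eta=O(D)$. Under the PŁ condition, take $K=O(\rho^{-1}\ln(\Delta/\epsilon))$. ∎

Lemma 2 now gives the stochastic upper bounds in the table, with $b'=1$ in the last three rows. Under the assumptions of Cai et al., VR-CCD has
$$D\le\sqrt b\,\min\Big\{\sqrt{\hat L+\tilde L},\ \kappa L\Big\}.$$
If (1) holds for each component separately, VRO-CCD has $D=O\big(\sqrt{b(\hat L+\tilde L)}\big)$ for every $b'\le\sqrt b$. Under that hypothesis, their complexity bound therefore holds with one minibatch per cycle.

## 5 Lower Bounds and Discussion

**Theorem 3.** *There is an absolute constant $c>0$ with the following property. Let $m\ge8$, $b=n<\infty$ and $L,\Delta>0$. Fix any $\eta>0$, $p\in(0,1]$, $b'\in[n]$ and $K\ge1$. In each case below there is an instance with $m$ blocks on which*
$$\mathbb E\,s(\hat x_K)\ge cL\Delta\min\{1,R/\mathcal C\}.$$

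1. *VR-CCD under Assumption 3, with $R=\sqrt n\ln m$.*
2. *VRO-CCD under Assumption 3, with $R=\min\{n,\sqrt n\,m^{1/4}\sqrt{\ln m}\}$.*
3. *VRO-CCD under Assumption 1, with $R=n^{2/3}$.*

The proof is in Appendix D. For $\epsilon^2<cL\Delta$, it follows that the worst-case cost is $\Omega(n+RL\Delta/\epsilon^2)$.

The instances in case 3 have bounded variance, and they satisfy the smoothness assumptions of Cai et al. with $\Lambda=Q^j=LI$. Thus the finite-sum guarantee of that paper does not extend to VRO-CCD under its original hypotheses, even for $m=8$.

Theorem 3 concerns the stated algorithms, with constant parameters, the uniform output rule and the measure $s$. Its instances are high-dimensional and use a nonsmooth $r$, whereas Theorem 1(b) has $r=0$. We do not determine the exponent of $n$ for VRO-CCD under mean-square smoothness alone, which lies between $2/3$ and $3/4$. We also prove no lower bounds for infinite sums or under the PŁ condition.

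## References

- J. Angelos, C. Cowen, S. Narayan (1992). Triangular truncation and finding the norm of a Hadamard multiplier. *Linear Algebra Appl.*
- A. Beck, L. Tetruashvili (2013). On the convergence of block coordinate descent type methods. *SIAM J. Optim.*
- O. Bousquet, A. Elisseeff (2002). Stability and generalization. *JMLR.*
- X. Cai, C. Song, S. J. Wright, J. Diakonikolas (2023). Cyclic block coordinate descent with variance reduction for composite nonconvex optimization. *ICML*; arXiv:2212.05088.
- Y. Drori, O. Shamir (2020). The complexity of finding stationary points with stochastic gradient descent. *ICML.*
- W. Hoeffding (1963). Probability inequalities for sums of bounded random variables. *JASA.*
- R. Johnson, T. Zhang (2013). Accelerating stochastic gradient descent using predictive variance reduction. *NeurIPS.*
- Y. Kamri, F. Glineur, J. Hendrickx, I. Necoara (2025). On the worst-case analysis of cyclic block coordinate descent type algorithms. arXiv:2507.16675.
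- X. Li, T. Zhao, R. Arora, H. Liu, M. Hong (2018). On faster convergence of cyclic block coordinate descent-type methods for strongly convex minimization. *JMLR.*
- Z. Li, H. Bao, X. Zhang, P. Richtárik (2021). PAGE: A simple and optimal probabilistic gradient estimator for nonconvex optimization. *ICML.*
- P. Oswald (1994). On the convergence rate of SOR: a worst case estimate. *Computing.*
- Y. Peng, Z. Tang, W. Jia (2026). Dense weak hiding: Closing complexity gaps in nonconvex and PL finite-sum optimization under individual smoothness. arXiv:2609.00045.
- C. Song, J. Diakonikolas (2023). Cyclic coordinate dual averaging with extrapolation. *SIAM J. Optim.*
- R. Sun, M. Hong (2015). Improved iteration complexity bounds of cyclic block coordinate descent for convex problems. *NeurIPS.*
- R. Sun, Y. Ye (2021). Worst-case complexity of cyclic coordinate descent: $O(n^2)$ gap with randomized version. *Math. Program.*
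- Y. Wei, X. Cai, J. Diakonikolas (2026). Adaptive delayed-update cyclic algorithm for variational inequalities. arXiv:2603.29128.
- Implicit variance reduction via algorithmic stability: Minibatch-prox for nonconvex stochastic optimization. Preprint, arXiv:2612.46078.

## Appendix A. Omitted Proofs from Section 2

**Proof of Lemma 1.** Let $N=2m$. For an $N$-periodic sequence $a$ in a complexified Hilbert space, put $\hat a_k=\frac1N\sum_{t=0}^{N-1}a_te^{-2\pi\mathrm ikt/N}$ and
$$\mathcal E(a):=\sum_{k=1}^{N-1}k(N-k)\|\hat a_k\|^2=\frac1{4N}\sum_{l=1}^{N-1}\sum_{t=0}^{N-1}\frac{\|a_{t+l}-a_t\|^2}{\sin^2(\pi l/N)}.\tag{8}$$
The equality follows from Parseval's identity and
$$\sum_{l=1}^{N-1}\frac{\sin^2(\pi kl/N)}{\sin^2(\pi l/N)}=k(N-k),$$
which is Parseval's identity for the indicator of an arc of length $k$. By the right side of (8), an $L$-Lipschitz map multiplies $\mathcal E$ by at most $L^2$.

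Define a closed loop by $z_t=[x,y]_{t+1}$ and $z_{m+t}=y-\frac tm(y-x)$ for $0\le t\le m$. Then $z_t^j=x^j+\phi_j(t)(y^j-x^j)$, where $\phi_j$ takes values in $[0,1]$. The nonzero increments of $\phi_j$ are one jump of $+1$ and $m$ consecutive steps of $-1/m$.

Let $q_k=\min\{k,N-k\}$. Taking Fourier coefficients of the increments and summing a geometric series gives
$$2\sin\frac{\pi k}N\,|\hat\phi_j(k)|\le\frac1N\Big(1+\frac1{m\sin(\pi k/N)}\Big)\le\frac{1+1/q_k}N.$$
Put $\omega_k=\frac N{2k(N-k)}\le\frac1{q_k}$ and $h=\sum_{k=1}^{N-1}\omega_k=\sum_{k=1}^{N-1}\frac1k$. Using $\sin\pi t\ge\pi t(1-t)$ on $[0,1]$, and $2\sum_{q\ge1}(2q^{-2}+q^{-3})<9$, we obtain
$$\mathcal E(\phi_j)\le\frac N{2\pi^2}\sum_k\omega_k\Big(1+\frac1{q_k}\Big)^2\le\frac{N(h+9)}{2\pi^2}.$$
The blocks are orthogonal, so $\mathcal E(z)\le\frac{N(h+9)}{2\pi^2}\|y-x\|^2$.

Now let $a_t=G(z_t)$. By Fourier inversion and Cauchy–Schwarz, $\|a_t^j-\hat a_0^j\|^2\le\frac{2h}N\mathcal E(a^j)$ for every $t$. Choosing $t=j-1$ in block $j$ and summing,
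$$\sum_j\|G^j([x,y]_j)-\hat a_0^j\|^2\le\frac{2h}N\mathcal E(a)\le\frac{h(h+9)}{\pi^2}L^2\|y-x\|^2.$$
Every $z_t$ is within $\|y-x\|$ of both $x$ and $y$. Hence the mean $\hat a_0$ is within $L\|y-x\|$ of both $G(x)$ and $G(y)$. Since $h\le\ln m+1.7$, the total constant is at most $1+(h+4.5)/\pi\le\kappa$. ∎

## Appendix B. Omitted Proofs from Section 3

Let $H$ be the $m\times m$ matrix with $H_{jl}=\frac1{\pi(j-l)}$ for $j\ne l$ and zero diagonal. Hilbert's inequality states that $\|H\|\le1$. Let $\mathbf 1_{<j}$ be the indicator vector of $\{1,\dots,j-1\}$, and set $y_{k,j}=(k-1)\mathbf 1+\mathbf 1_{<j}$. Note that
$$(H\mathbf 1_{<j})_j=\frac1\pi\sum_{l<j}\frac1l\ge\frac{\ln j}\pi.\tag{9}$$

**Proof of Theorem 1(b).** The rescaling $F\mapsto t^2F(\cdot/t)$ preserves $L$ and $s_k/\Delta$, so it suffices to bound this ratio.

Let block $j$ be $(y_j,w_j)\in\mathbb R^2$ and let $x_0=0$. Put $\Pi=I-\mathbf 1\mathbf 1^\top/m$, $\xi_j=(H\Pi\mathbf 1_{<j})_j$, and
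$$q(y,w)=L\langle w,H\Pi y-\xi\rangle-\langle\mathbf 1,y\rangle/\eta .$$
Then $\|\nabla^2q\|\le L$. At $(y_{k,j},0)$ we have $\partial_{y_j}q=-1/\eta$ and $\partial_{w_j}q=0$. So these are the query points of P-CCD on $q$, and $x_k=(k\mathbf 1,0)$. For every $k$,
$$\|\nabla q(x_k)\|^2=\bar s:=m/\eta^2+L^2\|\xi\|^2.$$
We have $\xi_j=(H\mathbf 1_{<j})_j-\frac{j-1}m(H\mathbf 1)_j$. By (9), $\sum_j\ln j\ge m(\ln m-1)$ and $\|H\mathbf 1\|\le\sqrt m$, it follows that $\|\xi\|\ge\lambda\sqrt m$.

It remains to make the function bounded below. Let $Z$ be the convex hull of $x_K$ and the query points of the first $K$ cycles. Let $P=LI-\nabla^2q\succeq0$ and
$$f(x)=q(x)+\tfrac12\min_{z\in Z}\|P^{1/2}(x-z)\|^2=\min_{z\in Z}\Big\{q(z)+\langle\nabla q(z),x-z\rangle+\tfrac L2\|x-z\|^2\Big\}.$$
The added term is convex and differentiable, and it vanishes with its gradient on $Z$. Subtracting it from $\frac12x^\top Px$ leaves a supremum of affine functions. Hence both $\frac L2\|x\|^2\pm f$ are convex, so $f$ is $L$-smooth, and the trajectory is unchanged.

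On $Z$ we have $q\ge-Km/\eta$ and $\|\Pi y\|\le\sqrt m/2$. As $\eta<2/L$, the latter gives $\|\nabla q\|\le\sqrt{\bar s}+L\sqrt m/2\le2\sqrt{\bar s}$. Therefore
$$\Delta=-\min_Z\Big(q-\frac{\|\nabla q\|^2}{2L}\Big)\le\frac{Km}\eta+\frac{2\bar s}L.$$
Dividing by $\bar s\ge m(\eta^{-2}+\lambda^2L^2)$ completes the proof. ∎

## Appendix C. Omitted Proofs from Section 4

**Proof of Lemma 4.** For VR-CCD and VRO-CCD, (6) follows from Lemma 3, Young's inequality and $\eta\Gamma\le1/50$. Passing through $\nabla f_i(x)$ and using (2), we have for all fixed $x',x,y$
$$\mathbb E_i\|S_i(x,y)-S_i(x',x)\|^2\le2\Gamma^2\big(\|y-x\|^2+\|x-x'\|^2\big),\tag{10}$$
$$\mathbb E_i\|S_i(x,y)-S(x,y)\|^2\le2\sigma^2+2\Gamma^2\|y-x\|^2.\tag{11}$$
All second moments are finite, by induction using the conditional bounds below and the nonexpansiveness of the proximal map.

**VR-CCD.** The draw for block $j$ is independent of $x_{k,j}$, $x_{k-1,j}$ and $e_{k-1}^j$. Its noise therefore has conditional mean zero, and
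$$\mathbb E\|e_k^j\|^2\le p\nu\,\mathbb E\,\mathbb E_i\|\nabla^j(f_i-f)(x_{k,j})\|^2+(1-p)\mathbb E\|e_{k-1}^j\|^2+\frac1{b'}\mathbb E\,\mathbb E_i\|\nabla^jf_i(x_{k,j})-\nabla^jf_i(x_{k-1,j})\|^2,$$
where $i$ is independent of the run. Summing over $j$ and applying (10)–(11) pathwise gives
$$U_k\le(1-p)U_{k-1}+2p\nu\sigma^2+\frac{4p\Gamma^2}\theta(V_k+V_{k-1}).$$
Together with (5), this implies (7).

**VRA-CCD.** Lemma 1, applied to the realized map $\nabla f_B$, gives $\|g_k-a_k\|\le\kappa L\|d_k\|$. Repeat the proof of Lemma 3 with the ordinary Taylor bound at $x_{k-1}$ in place of (4). Both conclusions then hold with $L'$ and $\Gamma$ replaced by $3\kappa L\le1/(50\eta)$, which proves (6). The draw is independent of $x_{k-1}$, $x_{k-2}$ and $e_{k-1}$, so
$$U_k\le(1-p)U_{k-1}+p\nu\sigma^2+L^2V_{k-1}/b'.$$
This implies (7).

**VRO-CCD.** Condition on the first $k-1$ cycles and write $x=x_{k-1}$. For an $M$-Lipschitz map $G$, the equation $y=\operatorname{prox}_{\eta r}(x-\eta G(y))$ has a unique solution $y[G]$, because $\eta M\le1/4$. For two such maps, nonexpansiveness gives
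$$\|y[G]-y[G']\|\le2\eta\,\|(G-G')(y[G'])\|.\tag{12}$$
Define two points that do not depend on the current draw:
$$\hat y=y[S(x,\cdot)],\qquad\bar y=y[e_{k-1}+S(x,\cdot)].$$
On every outcome, $x_k=y[e_k+S(x,\cdot)]$. Hence $\|x_k-\hat y\|\le2\eta\|e_k\|$ and $\|\bar y-\hat y\|\le2\eta\|e_{k-1}\|$, so
$$\max\{\|\hat y-x\|^2,\|\bar y-x\|^2\}\le3v_k+12\eta^2(u_k+u_{k-1}).\tag{13}$$

*Refresh.* Let $Z_i=S_i(x,\cdot)-S(x,\cdot)$, which is $2M$-Lipschitz. Then $x_k=y[S(x,\cdot)+Z_B]$ and $e_k=Z_B(x_k)$. By (12),
$$\|e_k\|\le(1+4\eta M)\|Z_B(\hat y)\|\le2\|Z_B(\hat y)\|.$$
By (11), the conditional mean of $u_k$ is at most
$$8\nu\big(\sigma^2+\Gamma^2\|\hat y-x\|^2\big).\tag{14}$$

*No refresh.* Now let $D_i=S_i(x,\cdot)-S_i(x_{k-2},x)$ and $Z_i=D_i-\mathbb E_iD_i$. Both $Z_i$ and $Z_i-Z_{i'}$ are $2M$-Lipschitz. We have
$$x_k=y_B:=y[e_{k-1}+S(x,\cdot)+Z_B],\qquad e_k=e_{k-1}+Z_B(y_B).$$
By (10), $\zeta^2:=\mathbb E_i\|Z_i(\bar y)\|^2\le2\Gamma^2(\|\bar y-x\|^2+v_{k-1})$. As in the refresh case,
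$$\|y_B-\bar y\|\le2\eta\|Z_B(\bar y)\|,\qquad\mathbb E\|Z_B(y_B)\|^2\le4\zeta^2/b'.$$

To bound the bias, draw a minibatch $B^\circ$ and an index $i$ independently, and let $i'$ be a uniform element of $B^\circ$. Form $B$ by replacing $i'$ with $i$. If $n<\infty$ and $i\in B^\circ$, put $B=B^\circ$ instead. By symmetry, $(B,i)$ has the law of a minibatch together with a uniform element of it. Thus $\mathbb EZ_B(y_B)=\mathbb EZ_i(y_B)$, while $\mathbb EZ_i(y_{B^\circ})=0$. By (12),
$$\begin{aligned}\|\mathbb EZ_B(y_B)\|&\le2M\,\mathbb E\|y_B-y_{B^\circ}\|\le\frac{4\eta M}{b'}\mathbb E\|(Z_i-Z_{i'})(y_{B^\circ})\|\\&\le\frac{4\eta M}{b'}\big(2\zeta+2M\,\mathbb E\|y_{B^\circ}-\bar y\|\big)\le\frac{12\eta M\zeta}{b'}.\end{aligned}$$
Expanding the square and applying Young's inequality to the cross term, the conditional mean of $u_k$ is at most
$$\Big(1+\frac p2\Big)u_{k-1}+\Big(\frac4{b'}+\frac{288\eta^2M^2}{pb'^2}\Big)\zeta^2.\tag{15}$$

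Average (14) and (15) with weights $p$ and $1-p$, take expectations, and use (13). This gives
$$U_k\le\Big(1-\frac p2\Big)U_{k-1}+8p\nu\sigma^2+p\Gamma^2\Big(\frac{16}\theta+\frac{576\eta^2M^2}{\theta^2}\Big)\big(3V_k+V_{k-1}+12\eta^2(U_k+U_{k-1})\big).$$
By (5), $\eta^2\Gamma^2\big(\frac{16}\theta+\frac{576\eta^2M^2}{\theta^2}\big)\le\frac{16}{50^2}+\frac{576}{50^4}<\frac1{144}$, and (7) follows. ∎

## Appendix D. Omitted Proofs from Section 5

### D.1 Reductions

As in Appendix B, it suffices to bound $\bar s/\Delta$, where $\bar s=\mathbb E\,s(\hat x_K)$. The instances below have smoothness constant at most an absolute $L_0\ge2$. Multiplying $F$ by a constant and dividing $\eta$ by it preserves the iterates, so we assume $L=L_0$. Leaving at most seven blocks unused, we assume $m=8\ell$.

Put $T=\min\{K,1/p\}$. Then $\mathcal C\ge Kn/T$ and $\mathcal C\ge Kb'$, so
$$\frac TK\ge\frac n{\mathcal C},\qquad\frac1K\ge\frac{b'}{\mathcal C},\qquad\frac1K\sqrt{\frac T{b'}}\ge\frac{\sqrt n}{\mathcal C}.\tag{16}$$
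If $\eta\ge2/L$, the example $\frac L2\|x\|^2$ proves the theorem. Otherwise, Theorem 1(b) with identical components gives $\bar s/\Delta\gtrsim\min\{1,\ln m/K\}$. By (16), this settles all three cases when $T<2$ or $b'>n/2$. It also settles case 3 when $b'>n^{2/3}$.

From now on $\eta\le1$, $T\ge2$ and $b'\le n/2$. Set $t=\lfloor T/2\rfloor\ge T/4$. At least half of the indices $k\in[K]$ exceed $t$. Any $t$ given draws contain no refresh with probability at least $1-pt\ge1/2$.

### D.2 Common ingredients

**Clock.** Each block $j$ contains a coordinate $y_j$, and $x_0=0$. Every $f_i$ contains the term
$$f_0(y)=\sum_j\big(-y_j/\eta+\tfrac12(y_j-K)_+^2\big).$$
All other terms will have zero $y$-gradient along the run. The query point $x_{k,j}$ then has $y=y_{k,j}$, and $s_k\ge m/\eta^2$.

**Signal.** Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals 1 on $(-\infty,1]$ and 0 on $[2,\infty)$. Let $J=\{j:3\ell<j<5\ell\}$, let $P_J$ denote restriction to $J$, and set
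$$\Psi_k(y)=\chi\big(\|y-y_{k,4\ell}\|^2/\ell\big)\,P_JH(y-y_{k,1}),\qquad k\in[K].$$
The supports have disjoint interiors. The point $y_{k,1}$ and all points $y_{k',j}$ with $k'\ne k$ are at squared distance at least $4\ell-1>2\ell$ from $y_{k,4\ell}$, so $\Psi_k$ vanishes near them. For $j\in J$, (9) gives
$$\psi_j:=\Psi_k^j(y_{k,j})=(H\mathbf 1_{<j})_j\gtrsim\ln m,\qquad\|\psi\|\gtrsim\sqrt m\ln m.$$

**Coupling.** Say that a map has *scale* $a$ if it is $O(a)$ and its first and second derivatives are $O(1)$ and $O(1/a)$ in operator norm. The inner product of two maps of scale $a$ is $O(a^2)$ and has Hessian $O(1)$. Each $\Psi_k$, and any sum of distinct ones, has scale $\sqrt m$.

Let $\gamma(y)=\chi(9\|y\|^2)$, whose integer translates have disjoint supports. For $\Psi$ of scale $\sqrt m$ and $w\in\mathbb R^J$, define
$$W_\Psi(y,w)=\big\langle\chi(\|w\|^2/m)w,\ \Psi(y)\big\rangle-\Big\langle\chi(\|w\|^2)w,\ \sum_{a\in\mathbb Z^m}\gamma(y-a)\Psi'(a)(y-a)\Big\rangle.$$
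The two inner products pair maps of scale $\sqrt m$ and of scale 1, respectively. So $W_\Psi=O(m)$ and $\nabla^2W_\Psi=O(1)$. Moreover,
$$\nabla_yW_\Psi=0\quad\text{and}\quad\nabla_wW_\Psi=\Psi(y)\qquad\text{if }y\in\mathbb Z^m,\ \|w\|\le1.\tag{17}$$
If $\Psi$ vanishes near $y\in\mathbb Z^m$, then $\nabla W_\Psi(y,w)=0$ for every $w$.

**Detectors.** A *detector* is a coordinate $z$ whose regularizer is $\beta z$ on an interval $[0,\delta]$ and $+\infty$ outside it, and for which $\partial_zf(x_k)=0$. If its gradient estimate in cycle $k$ is below $-\beta$, its new value is positive. Its subdifferential then lies in $[\beta,\infty)$, so it contributes at least $\beta^2$ to $s_k$. In that event we say it *fires*.

Each instance will have at least $\ell$ detectors, each firing with probability $\gtrsim1$ in every cycle $k>t$. Each will also have $F(0)=0$ and $F\ge f_0-O(m)$. Then $\bar s\gtrsim m(\eta^{-2}+\beta^2)$ and $0<\Delta\le Km/\eta+O(m/\eta^2)$, so
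$$\frac{\bar s}\Delta\gtrsim\min\Big\{1,\frac{1/\eta+\eta\beta^2}K\Big\}.\tag{18}$$

### D.3 Proof of case 1

Choose $\lfloor n/2\rfloor$ signs $\varepsilon_i=1$ and equally many $\varepsilon_i=-1$, with $\varepsilon_n=0$ if $n$ is odd. For $j\in J$, place a detector $w_j$ in block $j$, with
$$\delta=1/\sqrt m,\qquad\beta=\sqrt{t/(6b')}\,\min_{j\in J}\psi_j.$$
Let $\Psi=\sum_{k\text{ odd}}\Psi_k$ and $f_i=f_0+\varepsilon_iW_\Psi$. Every $f_i$ is $O(1)$-smooth, and $f=f_0$.

Since $\|w\|\le1$ throughout, (17) shows that the clock is undisturbed and that $\partial_{w_j}f_i(x_{k,j})=\varepsilon_i\psi_j\mathbb 1\{k\text{ odd}\}$. The estimate for $w_j$ is thus zero initially and after each refresh. On every other draw it changes by $\pm\psi_j\varepsilon_B$.

Condition on the coins, and suppose the last $t$ draws for block $j$ were not refreshes. The estimate is then $\psi_jX$, where $X$ is a sum of $t'\ge t$ independent symmetric minibatch means. We have
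$$\mathbb EX^2\ge\frac{t'}{3b'},\qquad\mathbb EX^4\le\frac{3t'^2}{b'^2}.$$
The first bound uses $b'\le n/2$. The second holds for sampling with replacement, and sampling without replacement does not increase the expectation of a convex function of the sample sum (Hoeffding, 1963, Theorem 4).

The Paley–Zygmund inequality and symmetry give $\Pr\big(X<-\sqrt{t/(6b')}\big)\ge1/216$, so (18) applies. Since $1/\eta+\eta\beta^2\ge\beta\gtrsim\ln m\sqrt{T/b'}$, case 1 follows from (16). ∎

### D.4 Proof of cases 2 and 3

In this construction, the blocks in $J$ record which components were sampled, and the blocks in $J'=\{7\ell+1,\dots,8\ell\}$ react to that record. Put
$$(\varrho,A)=(1,1)\ \text{ in case 2},\qquad(\varrho,A)=\big(b'^{1/4},\sqrt n\,b'^{-1/4}\big)\ \text{ in case 3},$$
$$\tau=\min\Big\{\frac1\varrho,\frac{\eta\|\psi\|}{b'}\Big\},\qquad\alpha=\frac{\tau b'}{\eta\|\psi\|}\le1,\qquad\delta=\tau\varrho\le1,\qquad\beta=\frac{A\tau t}4.$$
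For $k\in[K]$ and $i\in[n]$, introduce unconstrained variables $w_{k,i}\in\mathbb R^J$, with coordinate $j$ in block $j$. For $j\in J'$, place a detector $z_j$ in block $j$. Define
$$a_{k,i}=\frac{\langle\psi,w_{k,i}\rangle}{\tau\|\psi\|},\qquad a_k=(a_{k,i})_{i\in[n]},\qquad\phi(a)=\chi(3-2a),\qquad\vartheta(a)=a\chi(a^2),$$
$$\Xi_{k,j}=\gamma(y-y_{k,j})\,\vartheta\Big(\frac{z_j}\delta\Big)\,\chi\Big(\frac{\|a_k\|^2}{b'}\Big)\,\chi\Big(\frac1{\varrho^2}\sum_{l=1}^n\sin^2\pi a_{k,l}\Big),$$
$$f_i=f_0-\alpha\sum_kW_{\Psi_k}(y,w_{k,i})-E_i,\qquad E_i=A\tau\delta\sum_k\sum_{j\in J'}\Xi_{k,j}\,\phi(a_{k,i}).$$

**Smoothness.** At any point at most two of the $W$ terms are active, so their sum is $O(m)$ with Hessian $O(1)$. At most one $\Xi_{k,j}$ is active.

Each factor of $\Xi_{k,j}$ is bounded, with gradient $O(1/\delta)$ and Hessian $O(1/\delta^2)$. For the third factor this uses $\varrho^2\le b'$. For the fourth it uses $\sum_l\sin^22\pi a_{k,l}\le4\sum_l\sin^2\pi a_{k,l}\le8\varrho^2$ on its support. Hence, for a unit vector $\xi$ with $w_{k,i}$-component $\xi_{k,i}$, the product rule gives
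$$\|\nabla^2E_i\,\xi\|\lesssim A\big(\phi(a_{k,i})/\varrho+|\phi'(a_{k,i})|+\varrho\|\xi_{k,i}\|\big).$$
In case 2 this is $O(1)$, so Assumption 3 holds.

For case 3, note that $\phi=0$ on $(-\infty,\frac12]$ and $|\phi'(a)|\lesssim|\sin\pi a|$. On the support of $\Xi_{k,j}$, at most $8b'$ indices have $\phi(a_{k,i})\ne0$, and $\sum_i\phi'(a_{k,i})^2\lesssim\varrho^2$. Therefore
$$\mathbb E_i\|\nabla^2E_i\,\xi\|^2\lesssim\frac{A^2}n\Big(\frac{b'}{\varrho^2}+\varrho^2\Big)=2.$$
Integrating along segments gives Assumption 1.

In both cases $|\mathbb E_iE_i|\lesssim A\tau\delta b'/n\le1$, so $F\ge f_0-O(m)$. The gradients of $f_i-f_0$ are bounded, so the variance is bounded.

**Trajectory.** We argue by induction on the updates. Near each lattice point, $E_i$ does not depend on $y$. It vanishes near the query points of blocks in $J$ and near every $x_k$. In particular $\partial_{z_j}f(x_k)=0$.

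Before cycle $k$, all evaluated partial derivatives in $w_{k,i}$ vanish, so $w_{k,i}$ and its estimate are zero. During cycle $k$, (17) gives $\partial_{w_{k,i}^j}f_{i'}(x_{k,j})=-\alpha\psi_j\mathbb 1\{i=i'\}$. After the blocks in $J$ are updated, $w_{k,i}=\tau a_{k,i}\psi/\|\psi\|$, where
$$a_{k,i}=\begin{cases}b'/n\le1/2&\text{on a refresh},\\ \mathbb 1\{i\in B_k\}&\text{otherwise},\end{cases}$$
and $B_k$ is the minibatch of cycle $k$. In particular $\|w_{k,i}\|\le1$ throughout cycle $k$. This is the only cycle whose query points meet the support of $\Psi_k$, so the clock is undisturbed.

Set $B_k=\emptyset$ for $k=0$ and for refresh cycles. For $j\in J'$ we then have $\partial_{z_j}f_i(x_{k,j})=-A\tau\mathbb 1\{i\in B_k\}$. The estimate for $z_j$ is thus zero initially and after each refresh. In every other cycle it changes by
$$-A\tau\big(1-|B_k\cap B_{k-1}|/b'\big).$$
Given the coins, the factor in parentheses lies in $[0,1]$ and has mean at least $1-b'/n\ge1/2$. A sum of $t$ such factors therefore exceeds $t/4$ with probability at least $1/3$. Each detector fires with probability at least $1/6$ in every cycle $k>t$, and (18) applies.

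**Conclusion.** If $\tau=1/\varrho$, then $A\tau\ge1$ and $1/\eta+\eta\beta^2\ge\beta\gtrsim T$. By (16), $\bar s/\Delta\gtrsim\min\{1,n/\mathcal C\}$, which suffices in both cases.

Otherwise $\tau=\eta\|\psi\|/b'$. The weighted AM–GM inequality gives
$$\frac1\eta+\eta\beta^2\gtrsim\frac1\eta+\eta^3\Big(\frac{A\|\psi\|T}{b'}\Big)^2\ge\Big(\frac{A\|\psi\|T}{b'}\Big)^{1/2}.$$
By (16),
$$\bar s/\Delta\gtrsim\min\Big\{1,\sqrt{nA\|\psi\|}\big/\mathcal C\Big\}.$$
In case 2, $\sqrt{nA\|\psi\|}\gtrsim\sqrt n\,m^{1/4}\sqrt{\ln m}$. In case 3 we have $b'\le n^{2/3}$, so $\sqrt{nA\|\psi\|}\gtrsim n^{3/4}b'^{-1/8}\ge n^{2/3}$. ∎
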